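\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\setenumerate[1]{label=(\alph*)}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\BB}{\mathrm{B}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\Gh}{\widehat{G}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}

\title[Equivariant bordism and projective varieties]{Equivariant complex bordism is not generated by projective varieties}
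\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Milnor's theorem on algebraic representatives of complex bordism classes does not extend to actions of finite groups.
There are finite $p$-groups $\Gamma$ and stably complex $\Gamma$-manifolds of even dimension which are not bordant to any integral combination of smooth projective $\Gamma$-varieties.
This happens both in the bordism theory of free actions and in that of arbitrary actions.
In the free case, the obstruction is a class in the mod $p$ cohomology of $\Gamma$.
\end{abstract}

\maketitle

\section{Introduction}
All varieties in this article are quasi-projective over $\CC$, and $p\geq 5$ is a prime.
Homology and cohomology have coefficients in $\FF_p$ unless others are indicated.

A classical theorem of Milnor says that every class in the complex bordism ring $\MU_*$ is represented by a smooth projective variety, possibly disconnected (see \cite{milnor} and \cite[Chapter~VII]{stong}).
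Thus every linear congruence between the Chern numbers of projective manifolds holds for all stably complex manifolds.
Here we ask whether the same is true in the presence of a finite group $\Gamma$.
There are two forms of the question, one for the bordism group $\MU_{2n}(\BB\Gamma)$ of free actions and one for the bordism group $\Omega^\Gamma_{2n}$ of arbitrary actions.
We answer both in the negative (Theorems~\ref{t-free} and~\ref{t-equivariant}).

The question arises in the comparison of algebraic and complex cobordism.
By the work of Levine--Morel~\cite{lm} and Levine--Pandharipande~\cite{levp}, the ring $\MU_*$ has a presentation by smooth projective varieties and double point relations.
Lee--Pandharipande~\cite{leep} treated varieties with a vector bundle in the same way and obtained an algebraic model for $\MU_*(\BB\GL_r)$.
Following a suggestion of Maulik, they proposed a theory of this kind for other structure groups.
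Liu~\cite{liu} constructed an algebraic analogue of $\Omega^\Gamma_*$ from smooth projective $\Gamma$-varieties and found generators when $\Gamma$ is abelian.
For groups of prime order, see also the topological generators of Kosniowski~\cite{kosniowski} and the study of algebraic involutions by Haution~\cite{haution}.
Our results show that, for general finite groups, no theory generated by smooth projective varieties accounts for all of the topological theory in even degrees.

There are reasons why one might have expected a positive answer.
The construction of Godeaux and Serre approximates $\BB\Gamma\times\CC\PP^\infty$ arbitrarily well by smooth projective varieties, and every class in $\MU_2(\BB\Gamma)$ is represented by algebraic curves.
Moreover, the obstructions of Atiyah--Hirzebruch~\cite{ah} to the algebraicity of torsion classes vanish on classes coming from complex bordism.
Rational restrictions on the topology of projective manifolds, such as those used by Voisin~\cite{voisin}, do not detect the reduced bordism of $\BB\Gamma$, which is torsion.

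Our obstruction comes from an algebraic correspondence between $\BB\Gamma$ and a power of an elliptic curve with complex multiplication.
When the correspondence is pulled back to a variety of small dimension, it misses the generic point of the abelian variety.
On a suitable stably complex manifold of the same dimension, it produces a cohomology class which is non-zero at that point.
The non-vanishing is checked with a valuation of residue characteristic~$p$.

\subsection{Main results}
Let $\Gamma$ be a finite group.
An element of $\MU_{2n}(\BB\Gamma)$ is the bordism class of a map $M\to\BB\Gamma$, where $M$ is a closed, stably complex manifold of real dimension~$2n$.
A smooth projective variety of dimension $n$ with an \'etale $\Gamma$-covering defines such an element.

\begin{theorem}[Free actions]
\label{t-free}
Let $p\geq5$ and $n\geq 8p-9$.
There are a finite $p$-group $\Gamma$ and a class $\eta\in H^{2n}(\BB\Gamma)$ with the following properties:
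\begin{enumerate}
\item
\label{it-free-algebraic}
$f^*\eta=0$ for every smooth variety $X$ of dimension $n$ and every continuous map $f\colon X\to\BB\Gamma$;
\item
\label{it-free-topological}
$\langle f^*\eta,[M]\rangle\neq0$ for some closed, stably complex manifold $M$ of real dimension $2n$ and some map $f\colon M\to\BB\Gamma$.
\end{enumerate}
In particular, smooth projective varieties generate neither $\MU_{2n}(\BB\Gamma)$ nor its image in $H_{2n}(\BB\Gamma;\ZZ)$.
\end{theorem}

By surgery in dimensions $0$ and $1$, one can take $M$ connected with fundamental group~$\Gamma$.
Every continuous map to $M$ from a smooth projective variety of dimension $n$ then has degree divisible by~$p$, and the same holds for all connected manifolds bordant to $M$ over $\BB\Gamma$.

A \emph{stably complex $\Gamma$-manifold} is a smooth $\Gamma$-manifold $N$ with an invariant complex structure on $TN\oplus\RR^m$ for some $m$, where $\Gamma$ acts trivially on~$\RR^m$.
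We write $\Omega^\Gamma_*$ for the bordism ring of closed manifolds of this kind.
No condition is imposed on the stabilizers.
The next result is not a formal consequence of the first, since both the varieties and the bordisms may now have fixed points.

\begin{theorem}[Arbitrary actions]
\label{t-equivariant}
Let $p\geq7$.
There is a finite $p$-group $\Gamma$ such that, for every $n\geq12p+7$, some surjective homomorphism
\[
\lambda\colon\Omega^\Gamma_{2n}\to\FF_p
\]
vanishes on all smooth projective $\Gamma$-varieties of dimension~$n$.
\end{theorem}

The groups are explicit.
In Section~\ref{obstruction} we define a group $G$ of order $p^{12}$ and nilpotency class two.
Theorem~\ref{t-free} holds with $\Gamma=G^2\times(\ZZ/p)^{n-8p+11}$, and Theorem~\ref{t-equivariant} holds with $\Gamma=G^5$.

\begin{remark}
\label{rem-attribution}
Several ingredients have precedents.
The group $G$ is of the type used by Saltman~\cite{saltman} and Bogomolov~\cite{bogomolov} to produce unramified Brauer classes.
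Totaro~\cite{totaro} showed that such classes force the Chow groups of a classifying space to grow under field extension, which is close in spirit to our use of a correspondence.
Samperton~\cite{samperton} and \'Angel--Samperton--Segovia--Uribe~\cite{assu} used them to find free actions on surfaces which do not bound equivariantly.
Those actions are algebraic.

External products with classes on elliptic curves appear in the counterexamples of Benoist--Ottem~\cite{bo} to the integral Hodge conjecture.
The detection of mod $p$ classes at the generic point by differential forms goes back to Bloch--Kato~\cite{bk} and Bloch--Esnault~\cite{be}, and was extended beyond ordinary reduction by Farb--Kisin--Wolfson~\cite{fkw}.
Proposition~\ref{pr-generic} is an explicit instance of this principle, with a direct proof.
The method of Section~\ref{realization} is standard in the study of the Thom homomorphism; compare \cite{jw,tamanoi}.
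\end{remark}

\begin{remark}
\label{rem-scope}
The smallest dimension in Theorem~\ref{t-free} is $n=31$, and we do not claim that our bounds on $n$ or $p$ are optimal.
The argument uses algebraic cycles and does not apply to all compact K\"ahler manifolds.
It also does not decide the comparison for classical groups, which is the case singled out in \cite{leep}.
\end{remark}

\subsection{Preliminaries}
A class in $H^{2c}(X)$, for a smooth variety $X$, is \emph{algebraic} if it is the class of a cycle of codimension~$c$.
It then vanishes on the complement of the support of that cycle.
Chern classes of algebraic vector bundles are algebraic, and algebraic classes are preserved by products, pull-backs and proper push-forwards \cite[Chapter~19]{fulton}.
By the Riemann existence theorem, a continuous map $X\to\BB\Gamma$ with $\Gamma$ finite is induced by an algebraic covering.

For $\zeta\in H^*(X\times X')$ and $\sigma\in H_*(X')$, the slant product $\zeta/\sigma\in H^*(X)$ is defined by
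$\langle\zeta/\sigma,w\rangle=\langle\zeta,w\times\sigma\rangle$.
External powers are denoted by $a^{\times r}$.

The Milnor operations $Q_0=\beta$ and $Q_1=P^1\beta-\beta P^1$ are graded derivations of degrees $1$ and $2p-1$.
For a class $a$ of degree one, we have $Q_1a=(\beta a)^p$, and both operations kill~$\beta a$.

We fix an isomorphism $\mu_p\cong\ZZ/p$.
We will need the norm residue theorem of Rost and Voevodsky~\cite{voevodsky}: for a field $K$ containing $\CC$, cup products of Kummer classes define an isomorphism from $K^M_r(K)/p$ to the Galois cohomology group $H^r(K,\FF_p)$.

\subsection{Outline}
Section~\ref{elliptic} contains the non-vanishing result on powers of an elliptic curve.
Section~\ref{realization} gives a criterion for a cohomology class to be detected by a stably complex manifold.
The correspondence is constructed in Section~\ref{obstruction}, which ends with the proof of Theorem~\ref{t-free}.
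Theorem~\ref{t-equivariant} is proved in Section~\ref{actions}.

\section{Powers of an elliptic curve}
\label{elliptic}
In this section, $E$ is a complex elliptic curve whose $j$-invariant is an algebraic integer.
We denote its origin by~$o$.

\begin{proposition}
\label{pr-generic}
There is a class $\alpha\in H^1(E)$ such that, for $1\leq r\leq p-1$, the class $\alpha^{\times r}$ has non-zero restriction to every dense Zariski open subset of~$E^r$.
\end{proposition}
\begin{proof}
Choose a real valuation $v$ on $\CC$ with $v(p)=1$, and let $R$ be its valuation ring.
The residue field is algebraically closed.
Our assumption on $E$ gives a Weierstrass equation
\[
y^2=x^3+\gamma_1x+\gamma_0
\]
over $R$ whose discriminant is a unit.
The corresponding affine coordinate ring is a free $R$-module on the monomials $x^i$ and $x^iy$.
Its $r$-th tensor power is free on products of these monomials, and it remains a domain modulo the maximal ideal of~$R$.
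Taking the least valuation of a coefficient therefore defines an extension of $v$ to $K=\CC(E^r)$.

Let $D$ be the invariant derivation on $E$ with $Dx=2y$ and $Dy=3x^2+\gamma_1$, and let $D_i$ be its copy on the $i$-th factor of~$E^r$.
These derivations preserve the coordinate ring over~$R$.
It follows that $v(D_if/f)\geq0$ for every $f\in K^\times$.
The expression
\begin{equation}
\label{eq-dlog}
\{f_1,\dots,f_r\}\mapsto\det\bigl(D_if_j/f_j\bigr)_{i,j}
\end{equation}
is additive in each $f_j\in K^\times$ and vanishes if two of the entries have sum~$1$.
Hence it defines a homomorphism from $K^M_r(K)$ to the valuation ring of~$K$.
A symbol whose image has valuation less than $1$ is therefore non-zero in $K^M_r(K)/p$.

We now construct such a symbol.
The division polynomial
\[
p\prod_{P\in(E[p]\setminus\{o\})/\pm1}\bigl(x-x(P)\bigr)
\]
has coefficients in $R$.
The product has $(p^2-1)/2$ factors, so some point $P$ of order $p$ satisfies
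\begin{equation}
\label{eq-division}
v\bigl(x-x(P)\bigr)\geq-\frac{2}{p^2-1}.
\end{equation}
Let $f\in\CC(E)$ have divisor $p(P)-p(o)$, and scale it so that $v(f)=0$.
Write
\[
f=c_0+c_2e_2+\dots+c_pe_p,
\]
where $e_j$ is the monomial $x^i$ or $x^iy$ with a pole of order $j$ at~$o$.
A comparison of divisors and leading terms gives
\[
f\cdot[-1]^*f=-c_p^2\bigl(x-x(P)\bigr)^p.
\]
The left-hand side has valuation zero, so $v(c_p)\leq p/(p^2-1)$ by \eqref{eq-division}.

Let $c$ be a coefficient of least valuation among $c_2,\dots,c_p$.
The reduction of $(f-c_0)/c$ is a non-constant function on the reduced elliptic curve, with a single pole of order at most~$p$.
It is not a $p$-th power, because a curve of genus one has no function of degree one.
So it is not killed by $D$, and
\[
v(Df/f)=v(c)\leq\frac{p}{p^2-1}.
\]
Let $f_i$ be the pull-back of $f$ from the $i$-th factor of $E^r$.
For $r\leq p-1$, the image of $\{f_1,\dots,f_r\}$ under \eqref{eq-dlog} has valuation at most $p/(p+1)<1$.
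This symbol is thus non-zero modulo~$p$.

Since the divisor of $f$ is divisible by $p$, its Kummer class extends to a class $\alpha\in H^1(E)$.
By the norm residue theorem, $\alpha^{\times r}$ has non-zero image in $H^r(K,\FF_p)$.
This group is the direct limit of the cohomology groups of the dense Zariski open subsets of $E^r$, and the proposition follows.
\end{proof}

We will use the proposition in the following dual form.

\begin{corollary}
\label{cor-movable}
For $1\leq r\leq p-1$, there is a class $\sigma_r\in H_r(E^r)$ such that
\begin{enumerate}
\item
\label{it-movable-pairing}
$\langle\alpha^{\times r},\sigma_r\rangle\neq0$;
\item
\label{it-movable-support}
$\zeta/\sigma_r=0$ whenever $X$ is a smooth variety and $\zeta\in H^{2c}(X\times E^r)$ is an algebraic class with $c>\dim X$.
\end{enumerate}
\end{corollary}
\begin{proof}
As $W$ runs through the dense Zariski open subsets of $E^r$, the images of $H_r(W)$ form a downward directed family of subspaces of the finite group $H_r(E^r)$.
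This family has a smallest member.
By Proposition~\ref{pr-generic}, that member contains a class $\sigma_r$ satisfying~\ref{it-movable-pairing}.

A cycle representing $\zeta$ in \ref{it-movable-support} has dimension less than $r$.
It is therefore disjoint from $X\times W$ for some dense open subset~$W$.
Since $\sigma_r$ comes from $H_r(W)$, the slant product is zero.
\end{proof}

\section{A realization criterion}
\label{realization}
The stably complex manifolds in both theorems are supplied by the following statement.

\begin{proposition}
\label{pr-realization}
Let $K=K_1\times\dots\times K_r$ be a product of CW complexes and let $\eta\in H^m(K)$.
Assume that there are homogeneous classes $w_i\in H_*(K_i)$, each of degree at most $2p^2-2$, such that
\[
\langle Q_0Q_1\eta,\,w_1\times\dots\times w_r\rangle\neq0.
\]
Then there are a closed, stably complex $m$-manifold $M$ and a map $f\colon M\to K$ with $\langle f^*\eta,[M]\rangle\neq0$.
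\end{proposition}
\begin{proof}
Let $\BP$ be the Brown--Peterson spectrum at~$p$.
We use the $\BP$-module spectra $P(1)=\BP/p$ and $P(2)=\BP/(p,v_1)$ of Johnson--Wilson~\cite{jw}, with their cofiber sequences
\[
\BP\xrightarrow{p}\BP\to P(1)\xrightarrow{\delta_0}\Sigma\BP,
\qquad
\Sigma^{2p-2}P(1)\xrightarrow{v_1}P(1)\to P(2)\xrightarrow{\delta_1}\Sigma^{2p-1}P(1).
\]
The spectrum $P(2)$ has a unital multiplication~\cite{sy}.
The truncation $\rho\colon P(2)\to H\FF_p$ respects it, since $H^0(P(2)\wedge P(2))=\FF_p$.

We have $\pi_*P(2)=\FF_p[v_2,v_3,\dots]$, so the fiber of $\rho$ has no homotopy below degree $2p^2-2$.
Hence every $w_i$ lifts to $P(2)_*(K_i)$.
Multiplying the lifts, we obtain a lift $\widetilde w\in P(2)_{m+2p}(K)$ of $w=w_1\times\dots\times w_r$.
Put
\[
\mu=\delta_0\delta_1\widetilde w\in\BP_m(K).
\]

Let $\tau\colon\BP\to H\FF_p$ be the Thom map.
The elements $p$ and $v_1$ have zero Hurewicz image in $H_*(\BP)$, so multiplication by either of them induces zero in mod $p$ homology.
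It follows that $\delta_0$ and $\delta_1$ induce injections in mod $p$ cohomology.
In particular, $\tau\delta_0\delta_1$ is a non-zero element of $H^{2p}(P(2))$.
By the connectivity of $\rho$, this group is identified with the degree $2p$ part of the Steenrod algebra, which is spanned by $Q_0Q_1$.
This line is preserved by the antipode, so
\[
\langle\eta,\tau\mu\rangle=c\,\langle Q_0Q_1\eta,w\rangle\neq0
\]
for some $c\in\FF_p^\times$.
Finally, $\BP$ is a summand of $\MU_{(p)}$, compatibly with the Thom maps.
A multiple of $\mu$ by an integer prime to $p$ therefore comes from $\MU_m(K)$, and any representative has the required property.
\end{proof}

\section{The obstruction classes}
\label{obstruction}
In this section, we define the group $G$ and construct cohomology classes of its powers which vanish on all varieties of small dimension.

Choose an imaginary quadratic field in which $p$ is inert.
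Let $\Lambda\subset\CC$ be its ring of integers and put $E=\CC/\Lambda$.
The $j$-invariant of $E$ is an algebraic integer, so Section~\ref{elliptic} applies.
Put $q=p^2$ and identify $E[p]$ with $\Lambda/p=\FF_q$.
We write $\bar z=z^p$ for $z\in\FF_q$.
Choose $\theta\in\Lambda$ whose image in $\FF_q$ is not in $\FF_p$, and define four homomorphisms $E^2\to E$ by
\[
\ell_1=z_1,\qquad\ell_2=z_2,\qquad\ell_3=z_1+z_2,\qquad\ell_4=z_1+\theta z_2.
\]
They restrict to pairwise independent $\FF_q$-linear forms on $A:=E[p]^2=\FF_q^2$.

\begin{lemma}
\label{lem-linear}
Let $g,g'\in A$ with $g\neq0$.
If $\ell_i(g)$ and $\ell_i(g')$ are linearly dependent over $\FF_p$ for each $i$, then $g'\in\FF_p\,g$.
\end{lemma}
\begin{proof}
Two elements $z,z'\in\FF_q$ are dependent over $\FF_p$ if and only if $z\bar z'=z'\bar z$.
With $m_{ij}=g_i\bar g'_j-g'_i\bar g_j$, the assumption becomes
\[
m_{11}=m_{22}=0,\qquad m_{12}+m_{21}=0,\qquad\bar\theta m_{12}+\theta m_{21}=0.
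\]
As $\theta\neq\bar\theta$, all $m_{ij}$ vanish.
Choose $j$ with $g_j\neq0$.
Then $g'=cg$ with $c=\bar g'_j/\bar g_j$, and the $j$-th coordinate of this equation gives $c=\bar c$.
\end{proof}

The linear system $|p(o)|$ embeds $E$ in the space $\PP(V)$ of lines in a vector space $V$ of dimension~$p$.
Translations by $E[p]$ extend to projective transformations.
Their lifts to $\GL(V)$ form a central extension $\Theta$ of $E[p]$ by $\CC^\times$ with non-degenerate commutator pairing \cite[\S23]{mumford}.
If $e,e'\in E[p]$ are independent over $\FF_p$, a lift of $e'$ permutes the eigenspaces of a lift of $e$, multiplying the eigenvalues by a primitive $p$-th root of unity.
So $e$ has exactly $p$ fixed points in $\PP(V)$, and none of them is fixed by~$e'$.

Put
\[
Y=\PP(V)^4,\qquad d=\dim Y=4(p-1),
\]
and let $A$ act on the $i$-th factor of $Y$ through~$\ell_i$.
Let $U\subset Y$ be the open subset where the action is free.
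The quotient $S=U/A$ is a smooth variety of dimension~$d$.
The map $(\ell_1,\dots,\ell_4)\colon E^2\to E^4\subset Y$ is an $A$-equivariant embedding, so its image lies in~$U$.
Identifying $E^2/A$ with $E^2$ through multiplication by $p$, we obtain a morphism
\[
j\colon E^2\to S.
\]

The covering $p\colon E\to E$ identifies $H^1(E)$ with $H^1(\BB E[p])$.
In this way, the class $\alpha$ of Proposition~\ref{pr-generic} defines a class
\[
b=\alpha\times\alpha\in H^2(\BB A).
\]
Its pull-back $b_S\in H^2(S)$ satisfies $j^*b_S=\alpha\times\alpha$.

\begin{lemma}
\label{lem-compact}
The complement $Y\setminus U$ has codimension at least $3(p-1)$.
The class $b_S$ lifts to the compactly supported cohomology group $H^2_c(S)$.
\end{lemma}
\begin{proof}
Let $C$ be a connected component of the fixed locus of a non-zero element $g\in A$.
At least three of the $\ell_i(g)$ are non-zero, and $C$ projects to a point in each of the corresponding factors.
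This proves the first assertion.

If $g'\in A$ preserves $C$, then $\ell_i(g')$ fixes that point whenever $\ell_i(g)\neq0$.
By Lemma~\ref{lem-linear}, we have $g'\in\langle g\rangle$.
Since $A$ is abelian, any element fixing a point of $C$ preserves~$C$.
Hence $Y\setminus U$ is a disjoint union of such components, each with a cyclic stabilizer.
Its equivariant cohomology is a direct sum of groups of the form $H^*_{\langle g\rangle}(C)$.

As $p$ is odd, a product of two classes of degree one vanishes on $\BB\langle g\rangle$.
The image of $b$ in $H^2_A(Y)$ therefore lifts to $H^2_A(Y,Y\setminus U)=H^2_c(S)$.
\end{proof}

We fix such a lift and let
\[
u\in H_{2d-2}(S)
\]
be its Poincar\'e dual.
Note that $u$ lies in ordinary homology, although $S$ is not compact.

\begin{definition}
\label{def-group}
Let $\Gh$ be the group of tuples $(g,h_1,\dots,h_4)\in A\times\Theta^4$ in which $h_i$ lifts $\ell_i(g)$.
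It is a central extension of $A$ by the torus $T=(\CC^\times)^4$, whose coordinate characters we denote by $\chi_1,\dots,\chi_4$.
We define
\[
G=\bigl\{(g,h_1,\dots,h_4)\in\Gh : (\det h_i)^p=1\text{ for all }i\bigr\}.
\]
This is a central extension of $A$ by $Z=G\cap T=(\mu_{p^2})^4$.
\end{definition}

Up to homotopy, $\BB G\to\BB\Gh$ is the torus bundle defined by the four characters $(\det h_i)^p$.
Its Chern classes vanish modulo~$p$, so the Gysin sequence shows that
\begin{equation}
\label{eq-injective}
H^*(\BB\Gh)\to H^*(\BB G)\quad\text{is injective.}
\end{equation}

The group $\Gh$ acts linearly on $V^4$.
Let $V^\circ\subset(V\setminus0)^4$ be the preimage of~$U$.
Then $V^\circ\to S$ is a principal $\Gh$-bundle, and we denote its classifying map by
\[
\iota\colon S\to\BB\Gh.
\]

Next we construct the correspondence.
Let $P\to X$ be a principal $\Gh$-bundle over a CW complex, with the group acting on the left.
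The quotient $\widetilde X=P/T$ is an $A$-covering of~$X$.
The character $\chi_i$ defines a $\Gh$-equivariant line bundle $L_i=P\times_T\CC$ on $\widetilde X$, on which $T$ acts through~$\chi_i$.
Let $\mathcal{Q}_i=V/\OO(-1)$ be the tautological quotient bundle on the $i$-th factor of~$Y$.
It is also $\Gh$-equivariant, with $T$ acting through~$\chi_i$.
Thus $T$ acts trivially on the rank $d$ bundle
\begin{equation}
\label{eq-bundle}
\EE=\bigoplus_{i=1}^4\Hom(L_i,\mathcal{Q}_i)
\end{equation}
over $\widetilde X\times U$, and $\EE$ descends to the quotient by the diagonal action of~$A$.
Let
\[
\zeta(P)\in H^{2d}(X\times S)
\]
be the transfer of $c_d(\EE)$ along the finite covering $(\widetilde X\times U)/A\to X\times S$.
The construction commutes with pull-back in $X$.
So $\zeta(P)$ is pulled back from a universal class $\zeta\in H^{2d}(\BB\Gh\times S)$.

\begin{lemma}
\label{lem-correspondence}
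The class $\zeta$ has the following properties:
\begin{enumerate}
\item
\label{it-corr-algebraic}
if $X$ is a smooth variety and $P$ is induced by a $G$-covering of $X$, then $\zeta(P)$ is algebraic;
\item
\label{it-corr-diagonal}
$\zeta(V^\circ)$ is the class of the diagonal in $S\times S$.
\end{enumerate}
\end{lemma}
\begin{proof}
In \ref{it-corr-algebraic}, the covering and the bundle $\EE$ are algebraic, and the transfer is the push-forward along a finite \'etale morphism.

In \ref{it-corr-diagonal}, we have $\widetilde X=U$, and $L_i$ is the tautological line bundle of the $i$-th factor.
The compositions $L_i\to V\to\mathcal{Q}_i$ form an invariant section of $\EE$ over $U\times U$, which vanishes transversally along the diagonal.
Hence $c_d(\EE)$ is the class of $U/A\subset(U\times U)/A$.
This subvariety maps isomorphically onto the diagonal of $S\times S$.
\end{proof}

Write $\zeta_k\in H^{2kd}(\BB\Gh^k\times S^k)$ for the product of the $k$ pull-backs of~$\zeta$.
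For $2\leq2k\leq p-1$, we use the class $\sigma_{2k}$ of Corollary~\ref{cor-movable} to define
\begin{equation}
\label{eq-xi}
\xi_k=\zeta_k\big/(j^k)_*\sigma_{2k}\in H^{2k(d-1)}(\BB\Gh^k).
\end{equation}
Its restriction to $\BB G^k$ is denoted by the same symbol.

\begin{theorem}[Obstruction classes]
\label{th-obstruction}
Let $2\leq2k\leq p-1$.
\begin{enumerate}
\item
\label{it-obs-nonzero}
There is a class $w\in H_{2d-2}(\BB G)$ with $\langle\xi_k,w^{\times k}\rangle\neq0$.
\item
\label{it-obs-zero}
Let $X$ be a smooth variety, let $f\colon X\to\BB G^k$ be a continuous map, and let $\gamma\in H^{2s}(X)$ be an algebraic class.
If $\dim X<kd+s$, then $\gamma\cdot f^*\xi_k=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{eq-injective}, some $w\in H_{2d-2}(\BB G)$ maps to $\iota_*u\in H_{2d-2}(\BB\Gh)$.
By Lemma~\ref{lem-correspondence}\ref{it-corr-diagonal}, the pull-back of $\zeta_k$ to $S^k\times S^k$ is the class of the diagonal.
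Therefore $\langle\xi_k,w^{\times k}\rangle$ is the intersection number of $u^{\times k}$ and $(j^k)_*\sigma_{2k}$ in~$S^k$.
By the definition of $u$, this number is
\[
\langle b_S^{\times k},(j^k)_*\sigma_{2k}\rangle=\langle\alpha^{\times2k},\sigma_{2k}\rangle\neq0.
\]

For \ref{it-obs-zero}, let $\zeta'$ be the pull-back of $\zeta_k$ to $X\times E^{2k}$.
By Lemma~\ref{lem-correspondence}\ref{it-corr-algebraic}, the class $\gamma\zeta'$ is algebraic of codimension $kd+s>\dim X$.
Corollary~\ref{cor-movable}\ref{it-movable-support} now gives
$\gamma\cdot f^*\xi_k=(\gamma\zeta')/\sigma_{2k}=0$.
\end{proof}

The class $w$ lies in the range allowed by Proposition~\ref{pr-realization}, because
\begin{equation}
\label{eq-range}
(2p^2-2)-(2d-2)=2(p-2)^2\geq0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t-free}]
Since $2d-1=8p-9$, we can write $n=2d-1+s$ with $s\geq0$.
Let $a$ generate $H^1(\BB\ZZ/p)$, and put
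\[
\Gamma=G^2\times(\ZZ/p)^{2+s},\qquad
\eta=\xi_2\times a\times a\times(\beta a)^{\times s}\in H^{2n}(\BB\Gamma).
\]
The class $\beta a$ is the first Chern class of a character, so its pull-back to a smooth variety is algebraic.
As $n<2d+s$, part~\ref{it-free-algebraic} follows from Theorem~\ref{th-obstruction}\ref{it-obs-zero}.

Let $\epsilon_i$ generate $H_i(\BB\ZZ/p)$, and evaluate $Q_0Q_1\eta$ on
\[
w\times w\times\epsilon_2\times\epsilon_{2p}\times\epsilon_2^{\times s}.
\]
For reasons of degree, the only term in the Leibniz expansion which contributes is
\[
\pm\,\xi_2\times\beta a\times(\beta a)^p\times(\beta a)^{\times s}.
\]
Its value is non-zero by Theorem~\ref{th-obstruction}\ref{it-obs-nonzero}.
In view of \eqref{eq-range}, Proposition~\ref{pr-realization} gives part~\ref{it-free-topological}.
\end{proof}

\section{Arbitrary actions}
\label{actions}
In this section, we assume that $p\geq7$, so that $\xi_3$ is defined.
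We will build an invariant of arbitrary actions from the bundle \eqref{eq-bundle} alone.
For this purpose, the two auxiliary classes $a$ of the preceding proof are replaced by two copies of $b$, pulled back to $\BB\Gh$.
The following lemma makes this possible.

\begin{lemma}
\label{lem-auxiliary}
In $H^*(\BB\Gh)$, we have $\zeta/u=b$, and both $Q_0b$ and $Q_1b$ are non-zero.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem-compact}, the complement of $V^\circ$ in $V^4$ has complex codimension at least two.
So $V^\circ$ is $2$-connected, and $\iota^*$ is injective on~$H^2$.
By Lemma~\ref{lem-correspondence}\ref{it-corr-diagonal}, the class $\iota^*(\zeta/u)$ is the slant product of the diagonal with $u$, which is~$b_S$.
This proves the first assertion.

For the rest of the proof, we extend the coefficients and the Milnor operations linearly to~$\FF_q$.
Let $a_1,a_2\in\Hom(A,\FF_q)$ be the coordinates of $A=\FF_q^2$ and let $\bar a_1,\bar a_2$ be their conjugates.
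With $y_i=\beta a_i$ and $\bar y_i=\beta\bar a_i$, we have
\[
H^*(\BB A;\FF_q)={\textstyle\bigwedge}(a_1,a_2,\bar a_1,\bar a_2)\otimes\FF_q[y_1,y_2,\bar y_1,\bar y_2],
\qquad Q_1a_i=\bar y_i^{\,p}.
\]
The conjugate appears in the last formula because $Q_1$ is $\FF_q$-linear, whereas the $p$-th power is semilinear.

Consider the Serre spectral sequence of $\BB T\to\BB\Gh\to\BB A$.
The extension $\Theta$ defines a generator of $H^3(\BB E[p];\ZZ)$.
Hence $d_3$ takes $c_1(\chi_i)$ to a non-zero multiple of $\beta(\ell_i\bar\ell_i)$.
The four classes $\ell_i\bar\ell_i$ span the same space as the four classes~$a_i\bar a_j$.
We may therefore choose polynomial generators $t_{ij}$ of $H^*(\BB T;\FF_q)$, for $1\leq i,j\leq2$, such that
\[
d_3t_{ij}=\beta(a_i\bar a_j)=y_i\bar a_j-a_i\bar y_j.
\]

Let $c$ generate $\FF_q^\times$.
Multiplication by $c$ on $A$ raises the commutator pairing of $\Gh$ to the power $c^{p+1}\in\FF_p^\times$.
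Central extensions of $A$ by the divisible group $T$ are classified by their commutator pairings.
So multiplication by $c$ lifts to an endomorphism of $\Gh$ which is the $m$-th power map on $T$, for an integer $m$ representing~$c^{p+1}$.
Its eigenspaces split the spectral sequence according to \emph{weights} in $\ZZ/(p^2-1)$.
The classes $a_i,y_i$ have weight $1$, their conjugates have weight $p$, and the $t_{ij}$ have weight $p+1$.
The non-zero functional $\alpha$ on $\FF_q$ has the form $z\mapsto ez+\bar e\bar z$ with $e\neq0$, so the weight two component of $b$ is $e^2a_1a_2$.
It suffices to show that $Q_0(a_1a_2)$ and $Q_1(a_1a_2)$ are not hit by differentials.

The class $Q_0(a_1a_2)$ is non-zero of weight two, whereas all boundaries in degree three have weight $p+1$.

The class $Q_1(a_1a_2)$ has degree $2p+1$.
Take a monomial of weight two and total degree $2p$ on the second page.
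Let $h\geq1$ be its degree in the $t_{ij}$, let $l$ be its degree in the $y_i,\bar y_i$, and let $2s$ be its exterior degree.
Then $h+l+s=p$ and $s\leq2$.
Modulo $p-1$, the weight is $2h+l+2s\equiv1+h+s$.
It follows that $h+s=1$ or $h+s=p$.

If $h+s=p$, then $l=0$.
For $s=0$ and $s=2$, the weight is divisible by $p+1$, which is impossible.
For $s=1$, the exterior factor must be $a_1a_2$.
So the classes in question are $\phi\,a_1a_2$, where $\phi$ is a form of degree $p-1$ in the~$t_{ij}$.
We have
\[
d_3(\phi\,a_1a_2)=\sum_{i,j}\frac{\partial\phi}{\partial t_{ij}}\,y_i\bar a_j\,a_1a_2,
\]
and this is non-zero unless $\phi=0$.
These classes do not survive to the fourth page, and so they cannot hit the bottom row.

If $h+s=1$, the monomial is $t_{ij}$ times a monomial in the $y_i,\bar y_i$.
Its image under $d_3$ is killed by~$\beta$.
On the other hand,
\[
\beta Q_1(a_1a_2)=\bar y_1^{\,p}y_2-y_1\bar y_2^{\,p}\neq0
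\]
in $H^*(\BB A;\FF_q)$.
Thus $Q_1(a_1a_2)$ is not a boundary.
\end{proof}

\begin{proposition}
\label{pr-manifold}
There are a closed, stably complex manifold $M$ of real dimension $6d-2$ and a map $f\colon M\to\BB G^5$ such that
\[
\langle f^*(\xi_3\times b\times b),[M]\rangle\neq0.
\]
\end{proposition}
\begin{proof}
By Lemma~\ref{lem-auxiliary} and \eqref{eq-injective}, there are classes $w'\in H_3(\BB G)$ and $w''\in H_{2p+1}(\BB G)$ with $\langle Q_0b,w'\rangle\neq0$ and $\langle Q_1b,w''\rangle\neq0$.
When $Q_0Q_1(\xi_3\times b\times b)$ is evaluated on $w^{\times3}\times w'\times w''$, only the term $\pm\,\xi_3\times Q_0b\times Q_1b$ contributes.
The result is non-zero by Theorem~\ref{th-obstruction}\ref{it-obs-nonzero}, and Proposition~\ref{pr-realization} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-equivariant}]
Let $\Gamma=G^5$.
Its central subgroup $Z^5=(\mu_{p^2})^{20}$ has coordinate characters $\chi_1,\dots,\chi_{20}$.
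Since $3d+19=12p+7$, we can write $n=3d+19+s$ with $s\geq0$.

We begin with the definition of~$\lambda$.
Let $N$ be a closed, stably complex $\Gamma$-manifold of real dimension~$2n$.
Let $F$ be the union of those components of the fixed locus of $Z^5$ whose normal representation is $\chi_1\oplus\dots\oplus\chi_{20}$.
Then $F$ is a closed, stably complex $A^5$-manifold of real dimension $2(3d-1+s)$.
Its normal bundle is a sum of $\Gamma$-equivariant line bundles $L_1,\dots,L_{20}$, with $Z^5$ acting on $L_i$ through~$\chi_i$.

The variety $\widetilde W=(E^2)^3\times U^2$ is a subvariety of $Y^5$ on which $A^5$ acts freely.
Its quotient is $W=E^6\times S^2$.
Let $\mathcal{Q}_1,\dots,\mathcal{Q}_{20}$ be the tautological quotient bundles on $Y^5=\PP(V)^{20}$.
As in \eqref{eq-bundle}, the rank $5d$ bundle
\[
\EE_N=\bigoplus_{i=1}^{20}\Hom(L_i,\mathcal{Q}_i)
\]
descends to the total space of the fiber bundle
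\[
\pi\colon(F\times\widetilde W)/A^5\to W.
\]
The vertical tangent bundle $T_\pi$ is stably complex.
Integrating along the fibers, we set
\[
\nu(N)=\pi_*\bigl(c_{5d}(\EE_N)\,c_s(T_\pi)\bigr)\in H^{4d+2}(W),
\qquad
\lambda(N)=\langle\nu(N),\sigma_6\times u\times u\rangle.
\]
Both expressions are additive in~$N$.
If $N$ bounds a stably complex $\Gamma$-manifold, the same construction exhibits $\pi$ as the fiberwise boundary of a bundle of compact manifolds over which the integrand extends.
Then $\nu(N)=0$.
Hence $\lambda$ is a homomorphism $\Omega^\Gamma_{2n}\to\FF_p$.

Assume that $N$ is a smooth projective $\Gamma$-variety.
Then $\pi$ is a proper morphism of smooth varieties, and the bundles $\EE_N$ and $T_\pi$ are algebraic.
So $\nu(N)$ is an algebraic class on $E^6\times S^2$ of codimension $2d+1>\dim S^2$.
By Corollary~\ref{cor-movable}\ref{it-movable-support}, we have $\lambda(N)=0$.

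It remains to find a manifold on which $\lambda$ does not vanish.
Take $f\colon M\to\BB\Gamma$ as in Proposition~\ref{pr-manifold}, and put $M'=M\times(\CC\PP^1)^s$.
Let $P\to M'$ be the induced $\Gamma$-covering and put $\widetilde M=P/Z^5$.
The characters $\chi_i$ define $\Gamma$-equivariant line bundles $L_i$ on~$\widetilde M$.
Let
\[
N=\PP(L_1\oplus\CC)\times_{\widetilde M}\dots\times_{\widetilde M}\PP(L_{20}\oplus\CC).
\]
This is a closed, stably complex $\Gamma$-manifold of real dimension~$2n$.
The fixed locus of $Z^5$ consists of $2^{20}$ copies of $\widetilde M$, with normal bundles $\bigoplus_iL_i^{\pm1}$.
No $\chi_i^{-1}$ occurs among $\chi_1,\dots,\chi_{20}$, so $F$ is the single copy of $\widetilde M$ with normal bundle $\bigoplus_iL_i$.

In this case, $\pi$ is the composition of a finite covering of $M'\times W$ with the projection to~$W$.
By construction, the transfer of $c_{5d}(\EE_N)$ along this covering is the pull-back of~$\zeta_5$.
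Moreover, $T_\pi$ is the pull-back of~$TM'$.
Using \eqref{eq-xi} and Lemma~\ref{lem-auxiliary}, we find
\begin{align*}
\lambda(N)
&=\bigl\langle f^*(\xi_3\times b\times b)\cdot c_s(TM'),[M']\bigr\rangle\\
&=2^s\,\bigl\langle f^*(\xi_3\times b\times b),[M]\bigr\rangle.
\end{align*}
The second equality holds because $f^*(\xi_3\times b\times b)$ has top degree on~$M$.
This number is non-zero by the choice of $M$, so $\lambda$ is surjective.
\end{proof}

\end{document}
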